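# A short proof of the inside-outside duality with artificial backgrounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Audibert, Chesnel and Haddar characterised the transmission eigenvalues associated with an artificial background through the phases of a relative scattering operator. We derive both of their main theorems from one compactness lemma and one exact Green identity between two wavenumbers. The proof needs no Cayley transform, no Taylor expansion of the scattered field, no Dirichlet-to-Neumann map, and no prior knowledge that transmission eigenvalues are discrete. It also works when the contrast has a fixed sign only near the boundary.

## 1. The theorem

Let $D\subset\mathbb R^3$ be a bounded Lipschitz open set with $\mathbb R^3\setminus\overline D$ connected. The physical index $n\in L^\infty(D)$ is positive. The background index $n_b(k)\in L^\infty(D)$ is real and depends continuously on the wavenumber $k>0$. Both are extended by $1$ outside $D$. Put
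$$A_k=\Delta+k^2n,\qquad B_k=\Delta+k^2n_b(k),\qquad q_k=k^2(n-n_b(k))=A_k-B_k .$$
The inner products of $L^2(D)$ and $L^2(\mathbb S^2)$ are written $(\cdot,\cdot)$ and $\langle\cdot,\cdot\rangle$. They are linear in the first argument.

**Scattering data.** The far field of a radiating wave $\psi$ is defined by $\psi(r\theta)=r^{-1}e^{ikr}(\psi^\infty(\theta)+O(1/r))$. For $g\in L^2(\mathbb S^2)$, take the incident wave
$$h_g(x)=\int_{\mathbb S^2}e^{ik\theta\cdot x}g(\theta)\,ds(\theta).$$
The total fields $u_g$ and $v_g$ solve $A_ku_g=0$ and $B_kv_g=0$ in $\mathbb R^3$. The differences $u_g-h_g$ and $v_g-h_g$ are radiating, with far fields $Fg$ and $F_bg$. Set $H_kg=v_g|_D$ and
$$S=I+\tfrac{ik}{2\pi}F,\qquad S_b=I+\tfrac{ik}{2\pi}F_b,\qquad \mathscr F=S_b^*(F-F_b),\qquad \mathscr S=S_b^*S .$$

**Transmission eigenvalues.** Let
$$X_k=\{v\in L^2(D): B_kv=0\text{ in }D\},$$
$$N_k=\{v\in X_k: A_kw=-q_kv\text{ for some }w\in H_0^2(D)\}.$$
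We call $k$ a *transmission eigenvalue* (TE) if $N_k\neq\{0\}$. A pair $(v,w)$ as above with $v\ne0$ is an *eigenpair*.

**Sign condition.** Fix $k_0>0$. Assume that, for some $\sigma\in\{1,-1\}$, some $\alpha>0$ and some compact set $K\subset D$,
$$\sigma\,(n-n_b(k_0))\ge\alpha\quad\text{a.e. in }D\setminus K. \tag{1}$$
We consider only $k$ so close to $k_0$ that (1) holds at $k$ with $\alpha/2$ in place of $\alpha$. To treat both signs together, associate with a phase $\delta\in(0,2\pi)$ the number
$$\gamma=2\pi-\delta\quad\text{if }\sigma=1,\qquad\qquad \gamma=\delta\quad\text{if }\sigma=-1 .$$

**Theorem.**

**(a)** *If $k$ is not a TE, the eigenvalues of $\mathscr S(k)$ are $e^{i\delta_l}$ with $\delta_l\in(0,2\pi)$, and $\gamma_l\to2\pi$ as $l\to\infty$. They can therefore be numbered so that $0<\gamma_1(k)\le\gamma_2(k)\le\cdots$. Write $\delta_\star=\delta_1$.*

**(b)** *Suppose that $k_j\to k_0$, that no $k_j$ is a TE, and that $\gamma_1(k_j)\to0$. Then $k_0$ is a TE. Moreover, if $g_j$ is an eigenfunction of $\mathscr S(k_j)$ for $e^{i\delta_\star(k_j)}$, then a subsequence of*
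$$v_j=H_{k_j}g_j/\|H_{k_j}g_j\|$$
*converges strongly in $L^2(D)$ to the first component of an eigenpair $(v,w)$ at $k_0$.*

**(c)** *Suppose that $n_b(k)=\rho/k^2$ in $D$, where $\rho\in L^\infty(D)$ is real and independent of $k$. If $k_0$ is a TE, then it is an isolated TE, and*
$$\gamma_1(k)=O(|k-k_0|)\qquad\text{as }k\to k_0\text{ with }\sigma(k-k_0)<0 .$$
*In particular, $\lim_{k\nearrow k_0}\delta_\star(k)=2\pi$ if $\sigma=1$, and $\lim_{k\searrow k_0}\delta_\star(k)=0$ if $\sigma=-1$.*

## 2. Previous results and what is new

The inside-outside duality goes back to Doron and Smilansky [3] and to Eckmann and Pillet [4]. Kirsch and Lechleiter [7] extended it to penetrable media with $n_b=1$. For that background, Lakshtanov and Vainberg [9] used pseudodifferential methods to treat smooth $n$ with a sign condition only at the boundary. They also studied multiplicities.

The theorem above is due to Audibert, Chesnel and Haddar [1] when $K=\emptyset$, the map $k\mapsto n_b(k)$ is $C^1$, and $\rho$ is constant. Parts (b) and (c), the latter without the rate, are their two main results, Theorems 7.1 and 7.2. Part (a) is their Proposition 6.1. Their proof is the simplest earlier one I know. A later fixed-frequency analogue [5] also relies on an asymptotic expansion of the solution near the eigenvalue.

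The contribution of this note is a simpler proof. Its main ingredient is the exact identity of Lemma 3, which gives both the limit of the phase and the isolation of $k_0$.

| Step | In [1] | Here |
|---|---|---|
| Behaviour near a TE | Second-order expansion of the field, two auxiliary scattering problems, analyticity of the Dirichlet-to-Neumann map | One integration by parts (Lemma 3) |
| Discreteness of TEs | Quoted from the literature | The same identity, with Lemma 2 |
| Part (a), detection of a TE, convergence of $v_j$ | Three separate arguments, one quoted from [7] and one using uniform coercivity and continuity of the projections onto $X_k$ | One weak limit (Lemma 2) |
| Passage to the phases | Unbounded Cayley transform and the Courant–Fischer principle | Convexity of a sector in $\mathbb C$ |

The weaker hypotheses and the rate in (c) come at almost no cost. For example, if $n=1$ near $\partial D$ and $\rho$ is constant, then (1) holds whenever $k_0^2\ne\rho$, whatever $n$ is inside. Section 5, which is not needed for the theorem, shows that the same lemmas also give the multiplicity of a TE.

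Several ideas are borrowed. Lemma 1 is the known factorisation with its usual consequences [8], [1, §§4–5], and we prove it in full. Lemma 2 distils the weak convergence arguments of [7] and of the second half of the proof of [1, Theorem 7.1]. Reading phases from the argument of a quadratic form appears in [9] and [10]. Lemma 3 is an analogue of Lagrange's identity in Sturm–Liouville theory.

## 3. The quadratic form of $\mathscr F$

### Facts from direct scattering

We use the following textbook facts; see [2, Chapters 2, 3, 8] and [6, Chapter 4]. None of them concerns transmission eigenvalues. A *radiating wave* means a function in $H^2_{\rm loc}(\mathbb R^3)$ that solves $(\Delta+k^2)\psi=0$ outside $\overline D$ and satisfies the Sommerfeld condition. Sources in $L^2(D)$ and elements of $H_0^2(D)$ are extended by zero.

**(F1) Flux formulas.** For large $r$, let $[\psi,\chi]=\int_{|x|=r}(\psi\,\partial_r\bar\chi-\bar\chi\,\partial_r\psi)\,ds$. If $\psi$ and $\chi$ are radiating, then
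$$[\psi,h_g]=4\pi\langle\psi^\infty,g\rangle,\qquad [\psi,\chi]=-2ik\langle\psi^\infty,\chi^\infty\rangle .$$

**(F2) Rellich's lemma.** A radiating wave with zero far field vanishes outside $\overline D$. Since $D$ is Lipschitz, it then belongs to $H_0^2(D)$.

**(F3) Well-posedness.** Let $m$ be $n$ or $n_b(k)$, and let $V_k$ be the operator on $L^2(D)$ with kernel $e^{ik|x-y|}/(4\pi|x-y|)$. Then $L=I-k^2V_k(m-1)$ is invertible. For $f\in L^2(D)$, the equation $(\Delta+k^2m)\psi=-f$ has exactly one radiating solution, and $\psi|_D=L^{-1}V_kf$. The total field generated by $h_g$ equals $L^{-1}h_g$ on $D$. Since $g\mapsto h_g|_D$ is injective, so is $H_k$.

**(F4) Unitarity.** The operators $F,F_b$ are compact and $S,S_b$ are unitary. Hence $\mathscr S=I+\frac{ik}{2\pi}\mathscr F$ is unitary, and $\mathscr F$ is compact and normal.

These facts require the index to be real, but not positive. Indeed, for $f=0$ Green's formula gives $[\psi,\psi]=0$, so (F3) follows from (F1), (F2), unique continuation and the Fredholm alternative. Likewise, expanding $[v_g,v_g]=0$ with (F1) gives $\|S_bg\|=\|g\|$.

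We shall also test equations against $H_0^2(D)$. If $p$ is real and bounded, and $y\in L^2(D)$ solves $(\Delta+p)y=0$ in $D$, then the density of $C_c^\infty(D)$ gives
$$(y,(\Delta+p)\psi)=0\qquad\text{for all }\psi\in H^2_0(D). \tag{2}$$

### The form

Let $R_k=L^{-1}V_k$ be the solution operator in (F3) for $m=n$. The kernel of $V_k$ is square integrable, and its $k$-derivative is bounded by $1/(4\pi)$. So $V_k$ and $R_k$ are compact, and they are locally Lipschitz in $k$ in operator norm. On $L^2(D)$, define
$$U_k=I+R_kq_k,\qquad T_k=q_kU_k,\qquad \tau_k(v)=(T_kv,v).$$
Thus $U_kv=v+w$, where $w$ is the radiating solution of $A_kw=-q_kv$. For $v\in N_k$, uniqueness shows that this is the $w\in H^2_0(D)$ in the definition of $N_k$. Since $A_k=B_k+q_k$, we have
$$B_kw=-T_kv,\qquad\text{and}\qquad A_kU_kv=0\ \text{ in }D\ \text{ if }v\in X_k. \tag{3}$$

**Lemma 1.**

1. *$\tau_k(H_kg)=4\pi\langle\mathscr Fg,g\rangle$ for all $g\in L^2(\mathbb S^2)$.*
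2. *The range of $H_k$ is dense in $X_k$.*
3. *If $v\in X_k$ and $\operatorname{Im}\tau_k(v)=0$, then $v\in N_k$.*
4. *If $v\in N_k$, then $T_kv\perp X_k$. In particular, $\tau_k(v)=0$.*

*Proof.* Let $\psi$ be the radiating solution of $B_k\psi=-f$, with $f\in L^2(D)$. Green's formula and (F1) give
$$(f,H_kg)=[\psi,v_g]=4\pi\langle\psi^\infty,g\rangle-2ik\langle\psi^\infty,F_bg\rangle=4\pi\langle\psi^\infty,S_bg\rangle. \tag{4}$$

1. Take $\psi=u_g-v_g$ in (4). Then $\psi^\infty=(F-F_b)g$, and $f=T_kH_kg$ by (3).
2. Let $f\in X_k$ be orthogonal to the range of $H_k$. By (4), $\psi^\infty=0$, so $\psi\in H_0^2(D)$. Then $\|f\|^2=-(f,B_k\psi)=0$ by (2).
3. Green's formula for $A_kw=-q_kv$ gives $[w,w]=-2i\operatorname{Im}(q_kw,v)=-2i\operatorname{Im}\tau_k(v)=0$. By (F1) and (F2), $w\in H_0^2(D)$.
4. Here $T_kv=-B_kw$ with $w\in H^2_0(D)$, so (2) applies. ∎

## 4. Proof of the theorem

For $z\in\mathbb C\setminus\{0\}$, let
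$$\angle z=|\arg(-\sigma z)|\in[0,\pi]$$
be the angle between $z$ and the half-line $-\sigma\mathbb R_+$. Set $\angle0=0$.

**Lemma 2 (compactness).** *Assume (1). Let $k_j\to k_0$, and let $v_j\in X_{k_j}$ be unit vectors with $\angle\tau_{k_j}(v_j)\to0$. Then a subsequence of $(v_j)$ converges strongly to a unit vector of $N_{k_0}$.*

*Proof.* Pass to a subsequence with $v_j\rightharpoonup v$. Then $v\in X_{k_0}$, by passing to the limit in distributions. Put $r_j=v_j-v$. Since $T_{k_j}\to T_{k_0}$ in norm and $T_{k_0}-q_{k_0}$ is compact,
$$\tau_{k_j}(v_j)=\tau_{k_0}(v)+\int_Dq_{k_0}|r_j|^2+o(1).$$
The left side is bounded and its angle tends to $0$. Hence its imaginary part tends to $0$, and $\sigma\operatorname{Re}\tau_{k_j}(v_j)\le0$ for large $j$.

Taking imaginary parts gives $\operatorname{Im}\tau_{k_0}(v)=0$. By Lemma 1, $v\in N_{k_0}$ and $\tau_{k_0}(v)=0$. Taking real parts now gives
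$$\limsup_{j\to\infty}\int_D\sigma q_{k_0}|r_j|^2\le0 .$$
Since $v_j$ and $\Delta v_j$ are bounded in $L^2(D)$, interior regularity and compact embedding give $r_j\to0$ in $L^2(K)$. (This step is not needed when $K=\emptyset$.) By (1), $r_j\to0$ in $L^2(D)$. ∎

**Proof of (a).** Let $(e_l)$ be an orthonormal eigenbasis of $\mathscr F$, with eigenvalues $\lambda_l\to0$. Since $H_k$ is injective and $k$ is not a TE, Lemma 1 gives $4\pi\lambda_l=\tau_k(H_ke_l)\ne0$. The eigenvalues of $\mathscr S$ are therefore $e^{i\delta_l}$ with $\delta_l\in(0,2\pi)$, and
$$\lambda_l=\frac{4\pi}{k}\sin(\delta_l/2)\,e^{i\delta_l/2},\qquad\text{so that}\qquad \angle\tau_k(H_ke_l)=\angle\lambda_l=\gamma_l/2. \tag{5}$$
As $\lambda_l\to0$, the numbers $\gamma_l$ can accumulate only at $0$ and $2\pi$. If they accumulated at $0$, then Lemma 2, applied at $k$ with the constant sequence $k_j=k$, would make $k$ a TE. ∎

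**Proof of (b).** By (5), $\angle\tau_{k_j}(v_j)=\gamma_1(k_j)/2\to0$. Apply Lemma 2. ∎

From now on, $k^2n_b(k)=\rho$ in $D$. Then $X_k=X$ does not depend on $k$, and $U_k$ and $T_k$ are locally Lipschitz in $k$.

**Lemma 3 (two-wavenumber identity).** *Let $0\ne v_0\in N_{k_0}$ and $u_0=U_{k_0}v_0$. Then $(nu_0,u_0)>0$, and for all $k$ and all $v\in X$,*
$$(T_kv,v_0)=(k^2-k_0^2)\,(nU_kv,u_0). \tag{6}$$

*Proof.* In $D$ we have $A_ku_0=(k^2-k_0^2)nu_0$ and $A_kv_0=q_kv_0$. Test the equation $A_kU_kv=0$ against $w_0=u_0-v_0\in H_0^2(D)$:
$$0=(U_kv,A_kw_0)=(k^2-k_0^2)(nU_kv,u_0)-(q_kU_kv,v_0).$$
This is (6). If $u_0$ were $0$, then (3) would give $B_{k_0}w_0=0$, so $w_0=0$ by (F3), and hence $v_0=0$. Thus $u_0\neq0$, and $(nu_0,u_0)>0$ because $n>0$. ∎

**Proof of (c).** *Isolation.* Suppose that TEs $k_j\ne k_0$ converge to $k_0$, and choose unit vectors $v_j\in N_{k_j}$. Then $\tau_{k_j}(v_j)=0$, so by Lemma 2 we may assume that $v_j\to v_0\in N_{k_0}\setminus\{0\}$. By Lemma 1(4) and (6),
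$$0=\frac{(T_{k_j}v_j,v_0)}{k_j^2-k_0^2}=(nU_{k_j}v_j,u_0)\longrightarrow(nu_0,u_0)>0,$$
which is a contradiction.

*The limit.* Fix $0\ne v_0\in N_{k_0}$, and let $k\neq k_0$ be close to $k_0$, so that $k$ is not a TE. By (5), every $\lambda_l$ lies in the closed convex sector
$$\Gamma=\{0\}\cup\{z:\operatorname{Im}z\ge0,\ \angle z\ge\gamma_1(k)/2\}.$$
For every $g$, the sector therefore contains
$$\tau_k(H_kg)=4\pi\sum_l\lambda_l\,|\langle g,e_l\rangle|^2. \tag{7}$$
By density, $\tau_k(v_0)\in\Gamma$, and $\tau_k(v_0)\ne0$ by Lemma 1(3). When $\sigma(k-k_0)<0$, identity (6) with $v=v_0$ now yields
$$\gamma_1(k)\le2\,\angle\tau_k(v_0)=2\,\bigl|\arg\,(nU_kv_0,u_0)\bigr|. \tag{8}$$
Since $(nU_kv_0,u_0)=(nu_0,u_0)+O(|k-k_0|)$ and $(nu_0,u_0)>0$, the right side is $O(|k-k_0|)$. ∎

This completes the proof of the theorem.

## 5. A complement: the phases count the multiplicity

The following refinement is not in [1]. Its counterparts for obstacles and for the background $n_b=1$ are in [4] and [9].

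**Proposition.** *In the setting of (c), the space $N=N_{k_0}$ has finite dimension $d$. As $k\to k_0$:*

1. *$\gamma_d(k)=O(|k-k_0|)$ on the side $\sigma(k-k_0)<0$;*
2. *$\gamma_{d+1}(k)$ stays bounded away from $0$;*
3. *$\gamma_1(k)$ stays bounded away from $0$ on the side $\sigma(k-k_0)>0$.*

*Proof.* Lemma 2 with $k_j=k_0$ shows that the unit sphere of $N$ is compact. Hence $d<\infty$.

*Part 1.* By this compactness, the estimate following (8) is uniform: on the given side, $\angle\tau_k(v)<C|k-k_0|$ for all unit vectors $v\in N$. Fix such a $k$ and approximate a basis of $N$ by elements of the range of $H_k$. Since $\angle\tau_k$ is continuous on $X\setminus\{0\}$, we obtain a $d$-dimensional space of densities $g$ on which $\angle\tau_k(H_kg)<C|k-k_0|$. This space contains some $g\ne0$ orthogonal to $e_1,\dots,e_{d-1}$. For that $g$, (7) gives $\angle\tau_k(H_kg)\ge\gamma_d(k)/2$.

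*Part 2.* Suppose that $k_j\to k_0$ and $\gamma_{d+1}(k_j)\to0$. Choose $g_j$ in the span of the first $d+1$ eigenfunctions so that $v_j=H_{k_j}g_j$ is a unit vector orthogonal to $N$. By (7), $\angle\tau_{k_j}(v_j)\le\gamma_{d+1}(k_j)/2$. Lemma 2 then produces a unit vector in $N\cap N^\perp$, which is impossible.

*Part 3.* Suppose that $k_j\to k_0$ and $\gamma_1(k_j)\to0$, with $\sigma t_j>0$ for $t_j=k_j^2-k_0^2$. Take $v_j\to v_0\in N$ as in (b). Write $v_j=p_j+r_j$ with $p_j\in N$ and $r_j\in X\cap N^\perp$, so that $p_j\to v_0$ and $r_j\to0$. By (6) and Lemma 1(4), respectively,
$$(T_{k_j}r_j,p_j)=o(t_j),\qquad (T_{k_j}p_j,r_j)=((T_{k_j}-T_{k_0})p_j,r_j)=o(t_j).$$
Applying (6) also to $\tau_{k_j}(p_j)$, we get
$$\tau_{k_j}(r_j)=\tau_{k_j}(v_j)+(-t_j)\bigl((nu_0,u_0)+o(1)\bigr).$$
For large $j$ both summands are nonzero, and their angles tend to $0$. The same therefore holds for their sum. In particular $r_j\neq0$, and Lemma 2 applied to $r_j/\|r_j\|$ again produces a unit vector in $N\cap N^\perp$, which is impossible. ∎
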